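\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\FF{{\mathbb F}}
\newcommand\OO{{\mathcal O}}
\newcommand\mm{{\mathfrak m}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\res{\operatorname{res}}

\title{A Bochner theorem for exceptional polynomials\\ with infinitely many gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider polynomials $y_n$, $n\in X\subset\NN$, $\deg y_n=n$, which are eigenfunctions of a second order differential operator. Their classification has so far required $\NN\setminus X$ to be finite. We only assume that $X$ has positive upper density. We prove that if the polynomials solve a Sturm--Liouville problem, then the operator is obtained from a Laguerre or Jacobi operator by a polynomial substitution followed by finitely many Darboux transforms. The same holds without any orthogonality if the leading coefficient has no multiple zeros. For complete systems of Jacobi type, and for complete systems on unbounded intervals, no assumption on $X$ is needed. The proof combines reduction modulo primes with scattering theory. We also exhibit complete orthogonal systems with infinitely many gaps which satisfy no recurrence relation of the usual kind.
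\end{abstract}

\section{Introduction}
Bochner \cite{B} determined the operators
\begin{equation}\label{T}
T=A\partial^2+B\partial+C,\qquad \partial=d/dx,\quad A\neq0,
\end{equation}
which have a polynomial eigenfunction of every degree. Exceptional orthogonal polynomials escape his theorem because some degrees are missing. In \cite{Du}, Dur\'an defines them as complete orthogonal systems of eigenfunctions $y_n$, $n\in X\varsubsetneq\NN$, with no condition on the size of $X$. The purpose of this paper is to find which operators appear when infinitely many degrees are allowed to be missing.

The families in \cite{Du} have finitely many gaps, and the classification theory takes this as part of the definition. Under that assumption, G\'omez-Ullate, Kamran and Milson \cite{GKM} conjectured that all exceptional families are Darboux transforms of classical ones. Garc\'ia-Ferrero, G\'omez-Ullate and Milson proved it in \cite{GGM}, and listed the Jacobi families in \cite{GGM3}. The recent work of Castillo and Shapiro \cite{CS} on operators of higher order also requires all large degrees. The method of \cite{GGM} rests on an invariant space of polynomials of finite codimension, which forces $A$ to be a polynomial.

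With infinitely many gaps there is no such space, and the statement itself has to change. For instance, for $t>-1$, $t\ne0$, the operator
\begin{equation}\label{ex0}
y\mapsto(1+tx)^2\left(\frac{1-x^3}{x(1+tx)^2}\,y'\right)'
\end{equation}
has polynomial eigenfunctions of degrees $0,4,7,10,\dots$, and they are an orthogonal basis for the weight $(1+tx)^{-2}$ on $(0,1)$ (see Section \ref{sex}).

\begin{definition}
A \emph{polynomial system} of $T$ is a sequence $(y_n)_{n\in X}$ of eigenfunctions, with $X$ infinite and $y_n$ a polynomial of degree $n$. By Cramer's rule, $A,B,C$ are then rational.

It is a \emph{Sturm--Liouville system} on an open interval $I$ if $T$ and the $y_n$ are real, $A,B,C,1/A$ have no poles in $I$, and
\begin{equation}\label{bc}
Aw\,(y_my_n'-y_m'y_n)\to0\quad\mbox{at both ends of $I$},\qquad m,n\in X,
\end{equation}
where $w>0$ solves $(Aw)'=Bw$. Such a system is \emph{complete} if it is an orthogonal basis of $L^2(I,w)$.
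\end{definition}

By Laguerre and Jacobi operators we mean
$$x\partial^2+(\alpha+1-x)\partial,\qquad (x^2-1)\partial^2+((\alpha+\beta+2)x+\alpha-\beta)\partial,$$
with $\alpha,\beta\in\CC$, up to a nonzero factor and an additive constant. For a nonconstant polynomial $R$, define $R^*T_0$ by $(R^*T_0)(y\circ R)=(T_0y)\circ R$. The Hermite operator arises in this way from a Laguerre operator, with $R=x^2$.

A Darboux transform takes $PQ+\mu$ to $QP+\mu$, where $P,Q$ are first order operators with rational coefficients and $\mu\in\CC$. Two operators are \emph{Darboux equivalent} if they are connected by finitely many Darboux transforms and conjugations by functions with rational logarithmic derivative. The degree of a rational function is the order of its pole at $\infty$.

\begin{theorem}\label{main}
Let $(y_n)_{n\in X}$ be a polynomial system of $T$, and assume that $X$ has positive upper density: $\limsup_N |X\cap[0,N]|/N>0$. Then $\deg A\le2$. Moreover:
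\begin{enumerate}
\item If $\deg A\le1$, then $T$ is Darboux equivalent to $R^*T_0$ for a polynomial $R$ and a Laguerre operator $T_0$.
\item If $\deg A=2$, and either $(y_n)$ is a Sturm--Liouville system or $A$ has no multiple zeros, then $T$ is Darboux equivalent to $R^*T_0$ for a polynomial $R$ and a Jacobi operator $T_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{comp}
Let $(y_n)_{n\in X}$ be a complete Sturm--Liouville system on $I$, with $X$ arbitrary. If $\deg A=2$ or $I$ is unbounded, then $X$ has positive upper density, so that Theorem \ref{main} applies.

If $\deg A=2$, there are also a polynomial $R$ mapping $I$ bijectively onto $(-1,1)$, numbers $\alpha,\beta$ and a differential operator $\mathcal L$ with rational coefficients, such that all but finitely many $y_n$ are multiples of polynomials $\mathcal L(P_j^{\alpha,\beta}\circ R)$. Here $P_j^{\alpha,\beta}$ are the Jacobi polynomials.
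\end{theorem}

One case of complete systems is not settled here: we do not know whether $X$ can have density zero when $I$ is bounded and $\deg A\le1$.

The paper is organized in the following way. Section \ref{spre} collects the preliminaries. The first difficulty is that $A$ is an unknown rational function, so that the Liouville variable $\zeta=\int dx/\sqrt A$ is a hyperelliptic integral. In Section \ref{smod} we compute the determinant of the $p$-curvature of $T-\lambda$, and deduce that $\zeta$ is an algebraic function or the logarithm of one. Part 1 of Theorem \ref{main} follows in Section \ref{slag}.

Part 2 needs analysis as well. In Section \ref{sasy} the growth of $y_n$ is used to continue the potential of $T$ to a half-plane of the variable $\zeta$. In Section \ref{sjac} we compute its scattering coefficients by interpolation at the degrees $n\in X$, and compare them with those of a Jacobi operator. Section \ref{sex} contains the example (\ref{ex0}), and shows that part 2 is false if both of its alternative hypotheses are dropped.

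\section{Preliminaries}\label{spre}

\subsection{Darboux transforms}
We use two results from \cite{GGM}, Sections 3 and 6.

\begin{theorem}\label{ggm}
Let $T,T_0$ be second order operators with coefficients in $\CC(x)$.
\begin{enumerate}
\item If $TL=LT_0$ for an operator $L\ne0$ with coefficients in $\CC(x)$, then $T$ and $T_0$ are Darboux equivalent. They have the same $A$, and their quotients $B/A$ differ by the logarithmic derivative of a rational function.
\item If $T$ has polynomial eigenfunctions of all but finitely many degrees, such an $L$ exists for some $T_0$ whose coefficients are polynomials of degrees at most $2,1,0$.
\end{enumerate}
\end{theorem}

\subsection{The Liouville form}
Let $(y_n)_{n\in X}$ be a polynomial system, with $y_n$ monic. At infinity, $Tx^n=x^{n+e}(P(n)+O(1/x))$, where $e=\max(\deg A-2,\deg B-1,\deg C)$ and $P$ is a nonzero polynomial. Since $X$ is infinite, $e\le0$. The eigenvalue of $y_n$ is then a polynomial $\lambda(n)$. It is not constant, because eigenspaces have dimension at most two. Multiplying $T$ by a constant and adding another one, we are in one of two cases:
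\begin{itemize}
\item \emph{linear case}: $\deg A\le1$, $B=x+O(1)$ and $\lambda(n)=n$;
\item \emph{quadratic case}: $A=x^2+O(x)$ and $\lambda(n)=\nu_n^2$, with $\nu_n=n+c$.
\end{itemize}

Let $\Sigma$ be the compact Riemann surface of the field $F=\CC(x,\sqrt A)$, and write
$$\omega=d\zeta=\frac{dx}{\sqrt A},\qquad \delta=\frac{d}{d\zeta},\qquad g=\frac{\delta\gamma}{\gamma}=\frac{2B-A'}{4\sqrt A},\qquad U=g^2+\delta g-C.$$
Then $U$ and $\gamma'/\gamma$ are rational in $x$, and
$$\gamma T\gamma^{-1}=H:=\delta^2-U,\qquad H\psi_n=\lambda(n)\psi_n,\quad \psi_n=\gamma y_n.$$
The finite poles of $\omega$ lie over the multiple zeros of $A$. In the quadratic case $g(\infty)=\pm c$ and $U(\infty)=0$.

We put $\lambda=\nu^2$ and $f^*(\nu)=f(-\nu)$. The Riccati equation
\begin{equation}\label{ric}
\delta S+S^2=\lambda+U
\end{equation}
has a formal solution $S=\nu+\sum_{k\ge1}S_k\nu^{-k}$. Each $S_k$ is a polynomial over $\ZZ[1/2]$ in $U,\delta U,\dots$. It has weight $k+1$, if $U$ has weight $2$ and $\delta$ has weight $1$, and
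\begin{equation}\label{Sodd}
S_{2j-1}=\binom{1/2}{j}U^j+\mbox{terms containing derivatives}.
\end{equation}
Since $S+S^*=-\delta\log(S-S^*)$, the differentials $S_{2j}\omega$ are exact. The equation $H\psi=\lambda\psi$ has the formal solution
\begin{equation}\label{formal}
e^{\int S\omega}=e^{\nu\zeta}\sum_{k\ge0}E_k\nu^{-k},\qquad E_0=1,\quad 2\delta E_{k+1}=(U-\delta^2)E_k.
\end{equation}

\subsection{The $p$-curvature}
In characteristic $p$, the $p$-curvature $(\partial-M)^p$ of a system $Y'=MY$ is a matrix (see \cite{BCR}). For a scalar $s$,
\begin{equation}\label{jac}
(\partial+s)^p=s^p+\partial^{p-1}s,
\end{equation}
and the trace of $(\partial-M)^p$ is $(\partial-\operatorname{tr}M)^p$. A differential $s\,dx$ is exact if and only if $\partial^{p-1}s=0$.

We need the solvable case of Grothendieck's conjecture. It is due to D.~and G.~Chudnovsky \cite{CC}, Bost \cite{Bo} and Andr\'e \cite{An}; the passage from number fields to arbitrary constants is in \cite{An}.

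\begin{theorem}\label{cab}
Consider a triangular system $Y'=MY$ on a complex algebraic curve, defined over a finitely generated ring $\mathcal R\subset\CC$. If its $p$-curvature vanishes modulo every maximal ideal in a nonempty open subset of $\operatorname{Spec}\mathcal R$, then all its solutions are algebraic.
\end{theorem}

\subsection{Interpolation}
By Blaschke's condition, a bounded holomorphic function in a right half-plane is zero if it vanishes at $\nu_n=n+c$ for all $n$ in a set of positive upper density. We also need the following variant.

\begin{lemma}\label{interp}
Let $G_1,G_2$ be bounded and holomorphic in a right half-plane, let $|\rho|=1$, and let $Y\subset\NN$ have positive upper density. Assume that $G_1(\nu_n)=\rho^nG_2(\nu_n)$ and $|G_2(\nu_n)|\ge\epsilon>0$ for $n\in Y$. Then $G_1/G_2$ is a nonzero constant.
\end{lemma}

\begin{proof}
There is $q\ge1$ such that $n,n+q\in Y$ infinitely often. By Cauchy's estimate, $G_i(\nu_{n+q})-G_i(\nu_n)\to0$. Hence $\rho^q=1$. Now apply Blaschke's condition in a class modulo $q$ in which $Y$ has positive upper density.
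\end{proof}

\section{Reducing the operator modulo primes}\label{smod}
From here until the proof of Theorem \ref{comp}, $X$ has positive upper density.

\begin{theorem}\label{exact}
All the differentials $S_k\omega$, $k\ge1$, are exact in $F$, so we can take $E_k\in F$. In the linear case $\zeta\in F$. In the quadratic case $N\omega=d\Phi/\Phi$ for some $\Phi\in F$ and some positive integer $N$.
\end{theorem}

Fix a finitely generated ring $\mathcal R\subset\CC$ over which $T$, $\Sigma$ and $c$ are defined. After inverting an element, $\mathcal R$ is smooth over $\ZZ[1/2]$, and $A,1/A,B,C,\Sigma$ have good reduction at every maximal ideal $\mm$. Every large prime $p$ is the characteristic of some $\mm$.

The reduction $\mathcal R\to\overline\FF_p$, denoted by a bar, lifts to the ring $\OO$ of Witt vectors of $\overline\FF_p$. This is a complete discrete valuation ring with uniformizer $p$. Having a nonzero polynomial solution of degree at most $n$ is a closed condition. So, for $n\in X$, the specialized equation $Ty=\lambda(n)y$ has such a solution in $\OO[x]$ with nonzero reduction. In this section we call it $y_n$.

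We say that a class modulo $p$ is \emph{good} if it contains two classes modulo $p^2$ in each of which $X$ has positive upper density. Suppose that $p>20$ and fewer than $0.9p$ classes are good. Then, apart from a set of density zero, $X$ lies in at most $0.95p^2$ classes modulo $p^2$. If this happens for $k$ primes, the upper density of $X$ is at most $0.95^k$. Hence at least $0.9p$ classes are good for all large $p$.

Let $\Psi(\lambda)$ be the $p$-curvature of the companion system of $(T-\lambda)y=0$ modulo $\mm$. It is polynomial in $\lambda$, and we put $\chi(\lambda)=-A^p\det\Psi(\lambda)$. Since $\Psi(\lambda(n))$ kills $(\bar y_n,\bar y_n')^t$, we have $\chi(\lambda(n))=0$ for $n\in X$. More generally, by (\ref{jac}), a solution of
\begin{equation}\label{ric2}
A(s'+s^2)+Bs+C=\lambda
\end{equation}
gives an eigenvector $(1,s)^t$ of $\Psi(\lambda)$ with eigenvalue $-s^p-\partial^{p-1}s$.

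\begin{lemma}\label{double}
In the quadratic case, assume that $\bar c\in\FF_p$, that $\nu_*\in\FF_p\setminus\{0\}$, and that both classes $n+\bar c=\pm\nu_*$ are good. Then $\mu=\nu_*^2$ is a multiple zero of $\chi$.
\end{lemma}

\begin{proof}
Let $Y$ be the part of $X$ in the two classes, and $s_n=y_n'/y_n$. If the $\bar s_n$, $n\in Y$, are not all equal, then $\Psi(\mu)=0$ and we are done. So assume that all are equal to $\bar s$.

Take $m,n_0\in Y$ congruent modulo $p$ but not modulo $p^2$. Then $\lambda(m)-\lambda(n_0)$ is $p$ times a unit, so $v=(s_m-s_{n_0})/(\lambda(m)-\lambda(n_0))$ can be reduced. Subtracting the two equations (\ref{ric2}), we get
$$D\bar v=1/A,\qquad D=\partial+2\bar s+B/A.$$
Thus $\bar s+\epsilon\bar v$ solves (\ref{ric2}) for $\lambda=\mu+\epsilon$, where $\epsilon^2=0$. Therefore
$$\det\Psi(\mu+\epsilon)=-\epsilon\,t\,\partial^{p-1}\bar v,\qquad t=\operatorname{tr}\Psi(\mu)=D^p.$$
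We may assume $t\neq0$. We claim that for each $a\in\OO$ the order $e_n$ of $\bar y_n$ at $\bar a$ is independent of $n\in Y$. Granting this, after scaling we have $y_m/y_{n_0}=1+pr$, where $r$ can be reduced. Then $\bar v$ is a constant multiple of $\bar r'$, so $\partial^{p-1}\bar v=0$ and the lemma follows.

To prove the claim, let $\mathcal E$ be the $p$-adic completion of $\OO((x-a))$. The operator $D_0=\partial+2s_{n_0}+B/A$ is bijective on $\mathcal E$, because $D^p=t\neq0$. For $s=s_{n_0}+f$ and $\lambda=\lambda(n_0)+z$, equation (\ref{ric2}) reads $f=D_0^{-1}(z/A-f^2)$. It has a solution $f\in z\mathcal E[[z]]$, and for $z\in p\OO$ this gives the only solution in $p\mathcal E$. The coefficient of $(x-a)^{-1}$ in $s_n\in\mathcal E$ is $e_n$, by Weierstrass preparation. Hence there is $e\in\OO[[z]]$ with
$$e_n=e(\lambda(n)-\lambda(n_0)),\qquad 0\le e_n\le n,\qquad n\in Y.$$

On the class of $n_0$ this says that $e_n=G(n)$, where $G$ is a power series in $n-n_0$ over $\OO$. We use a simple form of the determinant method of \cite{BP}. Let $q$ be a power of $p$ with $M^{3/4}\le q<pM^{3/4}$. For three elements $n_i\le M$ of $Y$ in that class and congruent modulo $q$, the integer $\det(1,n_i,e_{n_i})$ is divisible by $q^3$. Its absolute value is at most $M^2$, so it vanishes. By positive upper density, we get lines containing arbitrarily many points $(n,G(n))$. If $G$ were not affine, Strassmann's theorem would bound the number of zeros of $G$ minus an affine function, uniformly in the latter.

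So $G(n)=\alpha\nu_n+\beta$, where $\alpha$ is a nonnegative rational number. That is, $e(\lambda-\lambda(n_0))=\alpha\sqrt\lambda+\beta$, with the root congruent to $\nu_{n_0}$. On the opposite class this gives $e_n=-\alpha\nu_n+\beta$. Since $e_n\ge0$ for infinitely many such $n$, we get $\alpha=0$.
\end{proof}

Identities like the next one were found by Etingof and Varchenko \cite{EV} for pencils of connections which are known to have shift operators. Here the eigenpolynomials take the place of those operators.

\begin{lemma}\label{modp}
If $\mm$ has large characteristic $p$, then $\chi(\lambda)=\prod_{n\in\FF_p}(\lambda-\lambda(n))$, and $S_{2j-1}\omega$ is exact modulo $\mm$ for $1\le j\le(p-3)/2$. Moreover $\varrho=A^{-1/2}$ satisfies $\partial^{p-1}\varrho=0$ in the linear case, and $\partial^{p-1}\varrho=-\varrho^p$ in the quadratic case.
\end{lemma}

\begin{proof}
The series $s=\varrho(S-g)$ and $s^*$ solve (\ref{ric2}). We have $s^p+\partial^{p-1}s=\varrho^p(\nu^p+\eta(\nu))$ with $\eta=O(\nu)$, and hence $\chi=\nu^{2p}+\nu^p(\eta-\eta^*)-\eta\eta^*$. With $S_{-1}=1$, this gives
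\begin{equation}\label{gap}
\chi=\lambda^p+2\varrho^{-p}\sum_{j=0}^{(p-3)/2}\partial^{p-1}(\varrho S_{2j-1})\,\lambda^{(p+1)/2-j}+O(\lambda).
\end{equation}
The product in the statement is $\lambda^p-\lambda$ in the linear case. In the quadratic case it is $\lambda^p-2\lambda^{(p+1)/2}+\lambda-(\bar c^{\,p}-\bar c)^2$. So its difference with $\chi$ has degree at most $(p+1)/2$.

In the linear case, or if $\bar c\notin\FF_p$, the good classes give $0.9p$ distinct zeros of this difference. Otherwise Lemma \ref{double} gives at least $0.8p-1$ zeros, counted with multiplicity. The difference is thus zero, and we compare coefficients in (\ref{gap}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
We apply Theorem \ref{cab} to the systems with matrix $\left(\begin{smallmatrix}0&f\\0&0\end{smallmatrix}\right)$, where $f=\varrho S_{2j-1}$, or $f=\varrho$ in the linear case. It shows that $\int f\,dx$ is algebraic, and taking a trace we get a primitive in $F$. In the quadratic case we also apply it to $y'=\varrho y$. It shows that $e^\zeta$ is algebraic, and we take its norm.
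\end{proof}

Lemma \ref{modp} gives local information too, because an exact differential modulo $\mm$ contains no term $\tau^{kp}\,d\tau/\tau$ in a local parameter $\tau$. We note two facts. The binomial coefficient in (\ref{Sodd}) is a $p$-adic unit for $j\le(p-3)/2$. And, by Dirichlet's theorem,
\begin{equation}\label{dir}
\parbox{0.82\textwidth}{if $M/Q$ is in lowest terms and $Q\ge3$, there are arbitrarily large primes $p$ and integers $1\le j\le(p-3)/2$ with $j\equiv M/Q \pmod p$,}
\end{equation}
namely $j=(p+M)/Q$. We enlarge $\mathcal R$ as needed to contain the coefficients of the local expansions.

\begin{lemma}\label{regular}
If $\omega$ has order $m-1$ at a point of $\Sigma$, with $m\ne0$, then $U$ has there a pole of order at most $2|m|$. In particular, $U=O((\zeta-\zeta_0)^{-2})$ at any point where $\zeta$ has a finite value $\zeta_0$.
\end{lemma}

\begin{proof}
Suppose that the order of the pole is $r>2|m|$. Then $U^j$ dominates in (\ref{Sodd}), so the leading term of $S_{2j-1}\omega$ is a unit times $\tau^{m-rj}d\tau/\tau$. Applying (\ref{dir}) to $m/r$, we contradict Lemma \ref{modp}.
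\end{proof}

\section{Exceptional Laguerre and Hermite polynomials}\label{slag}
In this section we prove part 1 of Theorem \ref{main}. Write $\deg A=2-d$, $d\ge1$. At a point of $\Sigma$ over $\infty$, the function $\zeta^2$ grows like $x^d$, $g\sim(d/4)\zeta$ and $U\sim g^2$.

\begin{lemma}\label{lin1}
For a suitable choice of the primitive $\zeta$, $R=\zeta^2$ is a polynomial in $x$ and $U\in\CC(R)$.
\end{lemma}

\begin{proof}
Expand $U=\sum_{s\le2}u_s\zeta^s$ as a Puiseux series at that point, and translate $\zeta$ so that $u_1=0$. Suppose that some exponent is not an even integer, and let $s$ be the largest one. By (\ref{Sodd}), the first such term of $S_{2j-1}$ is
$$j\binom{1/2}{j}u_2^{j-1}u_s\,\zeta^{s+2j-2}.$$
If $s$ is an odd integer, $j=(1-s)/2$ gives a residue, against Theorem \ref{exact}. Otherwise (\ref{dir}), applied to $(1-s)/2$, contradicts Lemma \ref{modp}. So $U$ belongs to the field $K$ of rational functions of $x$ whose expansion lies in $\CC((\zeta^{-2}))$.

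Equation (\ref{ric}) with $\lambda=n$ has only one Puiseux solution with leading term $(d/4)\zeta$, and this is an odd Laurent series. It must be $v_n=\delta\psi_n/\psi_n$. Hence $y_n/y_m\in K$ when $n\equiv m\pmod d$.

By L\"uroth's theorem $K=\CC(R)$, where we may assume $R(\infty)=\infty$. Fix $m$ and let $n\to\infty$ in its class. A finite pole of $R$ would be a pole of $y_n/y_m$ of unbounded order, so $R$ is a polynomial. Its degree is a multiple of $d$, and it divides $\deg U=d$. Since $(\delta R)^2\in K$ grows like $R$, the field $F_0=\CC(R,\delta R)$ has a single place over $R=\infty$. Taking a trace we see that $\zeta\in F_0$, and $\zeta$ has a simple pole at that place.

We claim that $\zeta$ has no pole over a finite point $x_0$. At such a pole, Lemma \ref{regular} and (\ref{ric}) give $v_n=O(\zeta)$. If $e_n$ is the order of $y_n$ at $x_0$, then $\zeta(v_n-v_m)$ tends to a fixed multiple of $e_n-e_m$. From
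$$n-m=\delta(v_n-v_m)+(v_n+v_m)(v_n-v_m)$$
we get that $e_n$ grows linearly in $n$. But, by Gronwall's inequality, $|y_n|+|y_n'|/\sqrt n$ varies by a factor $e^{O(\sqrt n)}$ on a fixed annulus around $x_0$. Schwarz's lemma then gives $e_n=O(\sqrt n)$, which proves the claim.

Therefore $F_0=\CC(\zeta)$, and $R$ is an even quadratic polynomial in $\zeta$.
\end{proof}

The next lemma gives the trivial monodromy conditions of Duistermaat and Gr\"unbaum \cite{DG}.

\begin{lemma}\label{lin2}
Let $\zeta_0\ne0$ be a pole of $U$, and $z=\zeta-\zeta_0$. Then $U=l(l+1)z^{-2}+\cdots$ with $l\in\NN$, and all the odd exponents in this expansion are at least $2l+1$.
\end{lemma}

\begin{proof}
By Lemma \ref{regular}, $U=\kappa z^{-2}+\cdots$. Since $U$ is even in $\zeta$ and not periodic, it is not even in $z$. Let $u_sz^s$ be its first odd term.

The series $\Pi=2\nu/(S-S^*)=\sum_{j\ge0}\Pi_j\lambda^{-j}$ is a product of two formal solutions, so
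\begin{equation}\label{gd}
4\delta\Pi_{j+1}=\delta^3\Pi_j-4U\delta\Pi_j-2(\delta U)\Pi_j,\qquad\Pi_0=1.
\end{equation}
Thus $\Pi_j=r_jz^{-2j}+\cdots$, with $r_{j+1}=\frac{2j+1}{2j+2}(j(j+1)-\kappa)r_j$, and its odd exponents are at least $s+2-2j$.

Differentiating (\ref{ric}) in $\lambda$ gives $\Pi=\partial_\nu S+\delta(\Pi\,\partial_\lambda S)$. By Theorem \ref{exact}, no $\Pi_j$ has a residue. Multiplying (\ref{gd}) by $z$ and taking residues, we get $\res\,(2U+z\delta U)\Pi_j=0$. For $2j=s+1$ this is $(s+2)u_sr_j=0$. Hence $\kappa=l(l+1)$ for some $0\le l<j$.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{main}]
Write $U=\rho(\rho-1)\zeta^{-2}+O(1)$ at $\zeta=0$, and put $\gamma_0=\zeta^\rho e^{(d/8)\zeta^2}$. In the variable $R$,
$$T_1=\gamma_0^{-1}H\gamma_0=4R\,\partial_R^2+(d\cdot R+4\rho+2)\partial_R+C_1(R),$$
where $C_1$ is rational and finite at $0$ and $\infty$. By Lemma \ref{lin2}, at each pole $\zeta_0\ne0$ the operator $H$ preserves the space
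$$\operatorname{span}(z^{-l},z^{-l+2},\dots,z^l)+z^{l+1}\CC[[z]].$$
Consider the functions $y\in\CC(R)$ with finite poles only at the points $\zeta_0^2$, and such that $\gamma_0y$ lies in these spaces. They form a $T_1$-invariant space. Multiplied by a common denominator $\tau$, it has finite codimension in $\CC[R]$. The action of $T_1$ on it is triangular with respect to the degree, with distinct diagonal entries.

So $\tau T_1\tau^{-1}$ has polynomial eigenfunctions of all large degrees. By Theorem \ref{ggm} it is Darboux equivalent to a Laguerre operator, in a multiple of the variable $R$. It only remains to substitute $R=R(x)$.
\end{proof}

\section{Growth of the polynomials in the quadratic case}\label{sasy}
We now assume $\deg A=2$, and take $\Phi$ from Theorem \ref{exact}. If $A$ is not a square, the product of the values of $\Phi$ on the two sheets is constant, and we normalize it to $1$. In all cases
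$$h(x)=\tfrac1N\bigl|\log|\Phi|\bigr|$$
is a function of $x$. We only use determinations of $\zeta$ with $|\re\zeta|=h$. The function $h$ is infinite exactly at $\infty$ and at the multiple zeros of $A$, and it is harmonic where $0<h<\infty$. Let $\Omega$ be the unbounded component of $\{h>0\}$. Let $Z$ be the finite set of poles of $A,B,C,1/A$.

A \emph{line} is a maximal curve in $\CC\setminus Z$ on which $\im\zeta$ is constant. It is \emph{regular} if $\re\zeta$ runs over $\RR$. Lines are lifts of rays by the finite map $\Phi$. So all but finitely many are regular, and each end of a regular line is $\infty$ or a multiple zero of $A$.

We now take a limit of the kind used for Heine--Stieltjes polynomials (see \cite{MR}). Put $\|y_n\|=|y_n|+|y_n'|/n$ and fix $x_0\notin Z$. By Gronwall's inequality, the functions $\frac1n\log(\|y_n\|(x)/\|y_n\|(x_0))$ are equicontinuous on compact subsets of $\CC\setminus Z$. Let $u$ be their limit along a subsequence. By the maximum principle, $u$ is bounded above on bounded sets.

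Near any point outside $Z$ there are Liouville--Green solutions $e^{\pm\nu_n\zeta}(1+O(1/n))$ (\cite{Ol}, Chapter 6). Hence, locally,
$$u=\max(\re\zeta+c_1,\,-\re\zeta+c_2),\qquad c_1,c_2\in[-\infty,\infty).$$
A point where the two terms are equal will be called a \emph{kink}. Near any other point, $\delta\psi_n/(\nu_n\psi_n)\to\pm1$ uniformly along the subsequence.

On a regular line, $u$ is a convex function of $\re\zeta$ with slopes $\pm1$. So such a line has at most one kink. If it has one, both of its ends are $\infty$.

\begin{lemma}\label{kink}
All kinks lie on $\{h=0\}$. The function $u-h$ is constant on $\Omega\setminus Z$, and $h$ is finite on $\Omega$.
\end{lemma}

\begin{proof}
For $t>0$, let $K_t$ be the closure of the set of kinks with $h=t$. It is a union of arcs and closed curves of the finite graph $\{h=t\}$, and its vertices are in $Z$.

Suppose that $K_t$ contains a closed curve. A regular line through a point of that curve would go from $\infty$ to $\infty$ and cross it exactly once, which is impossible. So a nonempty $K_t$ has an endpoint $x_1\in Z$. In particular, there are only finitely many such levels $t$. Remove the arc of $K_t$ from a small disc around $x_1$. The rest is connected and has no kinks, so there $u=\pm h+\mbox{const}$ with a single sign. As $h$ is harmonic in the disc, the points of the arc are not kinks, a contradiction.

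Thus $u=\pm h+\mbox{const}$ on $\Omega\setminus Z$. By the maximum principle $u$ cannot tend to $-\infty$ at $\infty$, so the sign is $+$. Finally, $h$ is finite on $\Omega$ because $u$ is locally bounded above.
\end{proof}

Near $x=\infty$ take $\re\zeta=h$. Then $e^{-\zeta}$ is a local coordinate, and $U$ is a function $U_\infty(\zeta)=O(e^{-\zeta})$ of period $2\pi i$.

\begin{lemma}\label{half}
The function $U_\infty$ extends meromorphically to $\re\zeta>0$. It has finitely many poles in each period, all of order at most two, and all the solutions of $\delta^2\psi=(U_\infty+\lambda)\psi$ are meromorphic there, for every $\lambda$. Near any point of $\Omega\setminus Z$ we have $U=U_\infty(\zeta)$ for some determination of $\zeta$.
\end{lemma}

\begin{proof}
The map $e^{N\zeta}$ is proper from $\Omega$ onto the exterior of the unit disc. By the monodromy theorem, it is enough to prove the following at each $x_1\in\Omega\cap Z$: both $U$ and the solutions are meromorphic functions of $z=\zeta-\zeta(x_1)$. Here $z$ is holomorphic in $x$, but it may have a multiple zero.

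On an annulus around $x_1$ we have $v_n=\delta\psi_n/\psi_n\sim\nu_n$, along the subsequence. If $\tilde S$ is $S(\nu_n)$ truncated after the term $\nu^{-k}$, then
$$\delta(v_n-\tilde S)+(v_n+\tilde S)(v_n-\tilde S)=O(n^{-k}).$$
Repeated use of Cauchy's estimate shows that $S(\nu_n)$ is an asymptotic expansion of $v_n$. So a constant multiple of $e^{-\nu_n\zeta}y_n$ has the expansion $\sum(E_k/\gamma)\nu_n^{-k}$ on a smaller annulus. It is holomorphic in the whole disc, and hence so are all the $E_k/\gamma$. In particular, \emph{the poles of the $E_k$ at $x_1$ have bounded order}.

By Lemma \ref{regular}, $U=\kappa z^{-2}+\cdots$ as a Puiseux series. By (\ref{formal}), $E_k=\alpha_kz^{-k}+\cdots$, with $2(k+1)\alpha_{k+1}=(k(k+1)-\kappa)\alpha_k$. So $\kappa=l(l+1)$ with $l\in\NN$.

Suppose that $U$ has a first term $u_sz^s$ with $s\notin\ZZ$. The noninteger exponents in $E_k$ are then at least $s+2-k$. Let $\beta_k$ be the coefficient of $z^{s+2-k}$. The sums
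$$\phi_0=e^z\sum\alpha_kz^{-k},\qquad \phi_1=e^z\sum\beta_kz^{s+2-k}$$
are finite, and (\ref{formal}) gives
$$\delta^2\phi_0=(1+\kappa z^{-2})\phi_0,\qquad \delta^2\phi_1=(1+\kappa z^{-2})\phi_1+u_sz^s\phi_0.$$
So $u_sz^s\phi_0^2=\delta(\phi_0\delta\phi_1-\phi_1\delta\phi_0)$ has integral zero on a Hankel contour around the negative axis. But $\phi_0(-t)$ is a multiple of $\sqrt t\,K_\mu(t)$, where $K_\mu$ is the Macdonald function and $\mu=l+1/2$. That integral is therefore a nonzero multiple of the continuation in $s$ of
$$\int_0^\infty t^{s+1}K_\mu^2(t)\,dt=\frac{2^{s-1}\Gamma(1+\frac s2)^2\,\Gamma(1+\frac s2+\mu)\,\Gamma(1+\frac s2-\mu)}{\Gamma(s+2)}$$
(\cite{GR}, 6.576.4). This does not vanish for $s\notin\ZZ$, a contradiction.

Hence $U$ and the $E_k$ are Laurent series in $z$. For $\pm\nu$, (\ref{formal}) gives two independent solutions which are Laurent series in $z$ over $\CC((1/\nu))$. So the coefficient of the logarithm in Frobenius' method, which is a polynomial in $\lambda$, vanishes identically.
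\end{proof}

\section{Exceptional Jacobi polynomials}\label{sjac}

\subsection{Scattering along a line}
Consider a regular line $\im\zeta=\theta$ with both ends at $\infty$. By Lemma \ref{half}, $U$ continues from it to meromorphic functions in both half-planes $\pm\re\zeta>0$.

Let $f_\pm(\zeta,\nu)=e^{\mp\nu\zeta}(1+O(e^{\mp\zeta}))$ be the Frobenius solutions of $H\psi=\nu^2\psi$ at the ends $\re\zeta=\pm\infty$. They are meromorphic in $\nu$, with poles only at $-\frac12,-1,-\frac32,\dots$. Write $W(f_1,f_2)=f_1\delta f_2-f_2\delta f_1$, and define meromorphic functions $a(\nu)$, $b(\nu)$ by
\begin{equation}\label{ab}
f_-=af_+^*+bf_+,\qquad\mbox{so that}\quad W(f_+,f_-)=2\nu a,\quad aa^*-bb^*=1.
\end{equation}
Moving the origin of $\zeta$ to $\zeta_0$ changes $b$ to $be^{-2\nu\zeta_0}$. Reversing the orientation changes $b$ to $-b^*$.

For $\re\nu\ge0$, the function $m_+=e^{\nu\zeta}f_+$ solves, on horizontal lines,
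\begin{equation}\label{volt}
m_+(\zeta)=1+\int_\zeta^{+\infty}\frac{1-e^{-2\nu(\xi-\zeta)}}{2\nu}\,U(\xi)m_+(\xi)\,d\xi,
\end{equation}
and there is a similar equation for $f_-$. So, on a fixed line, $e^{\pm\nu\zeta}f_\pm$, $\mp\nu^{-1}e^{\pm\nu\zeta}\delta f_\pm$ and $a$ are all $1+O(1/\nu)$.

Suppose now that our line is in a strip $0<\im\zeta<\epsilon$ of regular lines. By Lemma \ref{regular}, $\int|U|=O(|\nu|)$ on $\im\zeta=1/|\nu|$. Then (\ref{volt}) gives
\begin{equation}\label{near}
f_\pm=O(1),\quad \delta f_\pm=O(\nu)\qquad\mbox{at }\zeta=i/|\nu|,\quad \re\nu\ge0,\ \nu\to\infty.
\end{equation}
The analogous bound holds at the upper side of a strip.

The polynomials enter through the following identity. At the two ends $x\sim\rho_\pm e^{\pm\zeta}$, and $|\rho_+|=|\rho_-|$ because $h-\log|x|$ has a limit at $\infty$. Since $y_n\sim x^n$ at both ends, there is $\kappa\ne0$ such that
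\begin{equation}\label{key}
W(f_-,\psi_n)=\kappa\rho^n\,W(f_+,\psi_n)\ne0,\qquad \nu=\nu_n,\quad\rho=\rho_-/\rho_+,
\end{equation}
for all large $n\in X$.

We will deduce from (\ref{key}) that, for some $\ell>0$ and constants $\sigma_0,\sigma_1$,
\begin{equation}\label{two}
b+b^*=\sigma_0,\qquad e^{-2i\ell\nu}b+e^{2i\ell\nu}b^*=\sigma_1.
\end{equation}
These two equations are equivalent to
\begin{equation}\label{bform}
b=\frac{\sigma_0e^{2i\ell\nu}-\sigma_1}{2i\sin2\ell\nu}.
\end{equation}

Put $d=\pi/\ell$, and consider the P\"oschl--Teller operator $H_0=\delta^2-U_0$, where
$$U_0=\frac{d^2}4\left(\frac{\alpha^2-1/4}{\sinh^2(\zeta d/2)}-\frac{\beta^2-1/4}{\cosh^2(\zeta d/2)}\right).$$
With $\gamma_0=\sinh^{\alpha+1/2}(\zeta d/2)\cosh^{\beta+1/2}(\zeta d/2)$, the operator $\gamma_0^{-1}H_0\gamma_0$ is a Jacobi operator in the variable $\cosh(\zeta d)$. Let $f^0_\pm,a_0,b_0$ be the data of $H_0$ in the strip $0<\im\zeta<\ell$.

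Let $J_0$ act on solutions by $\zeta\mapsto e^{-i\pi}\zeta$. Its eigenvalues are $e^{-i\pi(1/2\pm\alpha)}$. Since $J_0f^0_+=f^0_-$, by (\ref{ab}) its trace is $b_0+b_0^*$. The same applies to the half-turn $J_1$ around $i\ell$ through the right half-plane. Hence $b_0$ satisfies (\ref{two}) with
\begin{equation}\label{sig}
\sigma_0=-2i\cos\pi\alpha,\qquad\sigma_1=2i\cos\pi\beta.
\end{equation}

\begin{lemma}\label{model}
Assume that (\ref{two}) holds for a line with $0<\theta<\ell$, and take any $\alpha,\beta$ satisfying (\ref{sig}). There is a differential operator $L\ne0$ such that $HL=LH_0$ and $Lf^0_\pm=\mu(\nu)f_\pm$, with the same $\mu$ for both signs. Its coefficients are in $F(e^{\zeta d})$, and they are in $F$ if $U_0=0$.
\end{lemma}

\begin{proof}
We have $b=b_0$, and so $aa^*=a_0a_0^*$. Then $\mu=1+a_0/a$ satisfies $a_0\mu^*=a\mu$. Write $\mathbf f=(f,\delta f)^t$, and define a matrix $G(\zeta,\nu)$ by
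$$G\mathbf f^0_+=\mu\mathbf f_+,\qquad G\mathbf f_+^{0*}=\mu^*\mathbf f_+^*.$$
It is meromorphic and even in $\nu$. By (\ref{ab}), $G\mathbf f^0_-=\mu\mathbf f_-$. So $G=\mu\,(\mathbf f_+,\mathbf f_-)(\mathbf f^0_+,\mathbf f^0_-)^{-1}$. This shows that in $\re\nu\ge0$ the matrix $G$ is $O(\nu)$ at infinity, and has its poles in a finite set independent of $\zeta$.

Multiplying $\mu$ by a polynomial in $\lambda$, we make $G$ polynomial in $\lambda$. In $G_{11}+G_{12}\delta$, replace each power of $\lambda$ by the same power of $H_0$, acting first. The resulting operator $L$ satisfies $Lf^0_\pm=\mu f_\pm$, and so $HL=LH_0$.

The coefficients $E_k$ in (\ref{formal}) are in $F$. Those of $H_0$ are in $\CC(e^{\zeta d})$, because its $S_{2j-1}$ are even about every pole and vanish at $\re\zeta=\pm\infty$. Now $L$ takes the formal solution of $H_0$ to that of $H$, times an element of $\CC((1/\nu))$. Comparing powers of $\nu$, we obtain the coefficients of $L$ one after another as elements of the stated field.
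\end{proof}

\subsection{Leading coefficients without multiple zeros}\label{ssimple}
Assume that $A$ has no multiple zeros. Then $A$ is not a square, $\Phi+1/\Phi$ is a polynomial of degree $N$, $\Omega=\{h>0\}$, and every regular line has both ends at $\infty$.

\begin{lemma}\label{samea}
The function $a$ is the same for all regular lines.
\end{lemma}

\begin{proof}
As $\nu\to+\infty$ we have the trace expansion $\log a\sim\sum_k\nu^{-k}\int S_k\omega$ (see \cite{ZF}). The lift of any regular line to $\Sigma$ goes from the point over $\infty$ where $\omega\sim-dx/x$ to the point where $\omega\sim dx/x$. By Theorem \ref{exact}, the expansion does not depend on the line.

We show that the expansion determines $a$. As in \cite{DT}, (\ref{volt}) gives $m_+=1+\int_0^\infty M(\zeta,t)e^{-2\nu t}dt$, where
$$M(\zeta,t)=\int_{\zeta+t}^{+\infty}U(\xi)\,d\xi+\int_0^t\int_{\zeta+t-s}^{+\infty}U(\xi)M(\xi,s)\,d\xi\,ds.$$
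The potential is holomorphic and decays exponentially in a strip around the line. By iteration, $M$ is holomorphic and of at most exponential growth in $t$, uniformly for $\zeta$ and $\zeta+t$ in that strip. So $2\nu(a-1)=\int Um_+\,d\zeta$ is a constant plus the Laplace transform of a function analytic on $[0,\infty)$. By Watson's lemma, the expansion of $a$ determines the constant and the Taylor series of this function at $0$.
\end{proof}

Choose a $2\pi$-periodic increasing sequence $(\theta_j)_{j\in\ZZ}$ such that the lines $\im\zeta=\theta$ coming from $\infty$ are regular for $\theta_j<\theta<\theta_{j+1}$. Each of these strips has its own $f_{-,j}$ and $b_j$. In the right half-plane all of them share $U_\infty$, $f_+$ and $\psi_n$.

\begin{lemma}\label{jump}
There are constants $s_j$ such that $b_{j-1}-b_j=s_je^{2i\nu\theta_j}$.
\end{lemma}

\begin{proof}
We may assume $\theta_j=0$. Put $s=b_{j-1}-b_j$. By Lemma \ref{samea}, in the right half-plane
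\begin{equation}\label{stokes}
f_{-,j-1}-f_{-,j}=sf_+,\qquad 2\nu as=W(f_{-,j-1},f_{-,j}).
\end{equation}
The bounds (\ref{near}) hold for $f_{-,j}$ at $i/|\nu|$, and for $f_{-,j-1}$ at $-i/|\nu|$. They persist on the right half-circle joining these points, since there $U=O(\nu^2)$. So $s$ is bounded and holomorphic in a right half-plane.

Take the Wronskian of the first identity in (\ref{stokes}) with $\psi_n$. By (\ref{key}),
$$s(\nu_n)=\kappa_{j-1}\rho_{j-1}^n-\kappa_j\rho_j^n.$$
The polynomial $\Phi+1/\Phi$ is the same function of $\zeta$ on both strips, so $\rho_{j-1}^N=\rho_j^N$. Take a class modulo $N$ in which $X$ has positive upper density. There $s(\nu_n)=\kappa\rho_j^n$ for a constant $\kappa$. If $\kappa=0$ we use Blaschke's condition, and otherwise Lemma \ref{interp}.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{main} when $A$ has no multiple zeros]
Suppose first that all the $s_j$ vanish, so that all the $b_j$ are equal. Advancing one period multiplies $b_j$ by $e^{4\pi i\nu}$, and hence $b_j=0$. We apply Lemma \ref{model} with $U_0=0$. The operator $H_0=\delta^2$ is a Jacobi operator in the polynomial $R=(\Phi+1/\Phi)/2$.

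Otherwise, we use that $b_jb_j^*=aa^*-1$ is independent of $j$. If $s_j\ne0$ and the origin is placed at $i\theta_j$, this gives
$$b_j+b_j^*=-s_j,\qquad b_{j-1}+b_{j-1}^*=s_j.$$
Take two consecutive nonzero jumps, at $\theta=0$ and $\theta=\ell$. The common value $b$ of the $b_j$ between them satisfies (\ref{two}), with $\sigma_0\neq0$. If $\sigma_0+\sigma_1=0$, we replace $(\ell,\sigma_1)$ by $(\ell/2,0)$, which does not change (\ref{bform}). Then $b$ has the same nonzero residue $r=(\sigma_0+\sigma_1)/(4i\ell)$ at $\nu=d/2$ and $\nu=-d/2$. By Lemma \ref{jump}, so has every $b_j$.

We claim that $\cosh(\zeta d)$ is a polynomial in $x$. For $x$ on a regular line, let $b_x$ be the coefficient of that line with the origin placed at $x$, and put
$$R(x)=\frac1{2r}\left(\res_{\nu=d/2}b_x+\res_{\nu=-d/2}b_x\right).$$
This does not depend on the orientation, since $-b_x^*$ gives the same value. On each strip $b_x=b_je^{-2\nu\zeta}$, so $R=\cosh(\zeta d)$ there.

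Near a point of $\Omega\setminus Z$, choose $\zeta$ so that $U=U_\infty(\zeta)$. On all but finitely many nearby lines, $U$ is the horizontal continuation of $U_\infty$ to one of the strips. So again $R=\cosh(\zeta d)$, and $R$ is holomorphic across the nonregular lines. Thus $R$ is holomorphic outside a finite set, and $|R|\le\cosh(hd)$. It is therefore a polynomial.

Now $e^{\zeta d}=R+(\delta R)/d\in F$. In both cases we have obtained $HL=LH_0$, where $L\neq0$ has coefficients in $F$, and $H$, $H_0$ have coefficients in $\CC(x)$ as operators in $\partial$. Write $L=L_1+\sqrt A\,L_2$, with $L_1,L_2$ over $\CC(x)$. Changing the sign of $\sqrt A$, we see that each summand intertwines $H_0$ and $H$. One of them is nonzero, and part 1 of Theorem \ref{ggm} finishes the proof.
\end{proof}

\subsection{Sturm--Liouville systems}
Assume now that $(y_n)$ is a Sturm--Liouville system on $I$. If $A>0$ on $I$, Sturm's comparison and (\ref{bc}) would make the number of zeros of $y_n$ in $I$ strictly decreasing for large $n$. Hence $A<0$.

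So $\delta y_n/y_n$ is purely imaginary on $I$, and every point of $I$ is a kink. By Lemma \ref{kink}, $h=0$ on $I$. Thus $I$ is bounded and corresponds to a finite segment $\zeta\in i(0,\ell)$. The regular lines through $I$ have both ends at $\infty$. By Lemma \ref{half} they share the same $f_\pm$, $a$ and $b$.

\begin{lemma}\label{end}
There is a constant $s\ne0$ such that $b+b^*=s-1/s$, and such that $\psi_n$ is proportional to $f_--sf_+$, $\nu=\nu_n$, for all large $n\in X$.
\end{lemma}

\begin{proof}
Let $x=0$ be the endpoint $\zeta=0$. There $A$ has order $2-m$, with $m\ge1$. By Lemma \ref{regular} and (\ref{ric}), $\delta\psi_n/\psi_n=O(1/\zeta)$. So $g=O(1/\zeta)$, and $0$ is at worst a regular singular point of $T-\lambda$, with exponents independent of $\lambda$.

We first find a solution $\phi\in\CC[\lambda][[x]]$ of $T\phi=\lambda\phi$ such that $y_n$ is proportional to $\phi(\cdot,\lambda(n))$ for large $n$. The power series solutions are determined by a finite linear system, which is polynomial in $\lambda$. So, except for finitely many $\lambda$, they have a basis in $\CC[\lambda][[x]]$. If it has one element, we take it as $\phi$.

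If it has two elements $\phi_1,\phi_2$, then $Aw$ is meromorphic at $0$, by Abel's formula. Fix a large $k\in X$, and let $\Lambda(y)$ be the constant term of $Aw(y_ky'-y_k'y)$. The polynomials $\Lambda(\phi_1),\Lambda(\phi_2)$ do not both vanish at $\lambda(k)$, while $\Lambda(y_n)=0$ by (\ref{bc}). So we take $\phi=\Lambda(\phi_2)\phi_1-\Lambda(\phi_1)\phi_2$.

Put $x=\epsilon t$ and $\lambda=\epsilon^{-m}$. The equation is then holomorphic in $\epsilon$ at $\epsilon=0$, with a regular singularity at $t=0$ and fixed exponents. The coefficient of $x^j$ in $\phi$ has degree at most $j/m+O(1)$ in $\lambda$. So $\phi$, multiplied by a suitable power of $\epsilon$, is in $\CC[\epsilon][[t]]$ and is nonzero for $\epsilon=0$. By the usual Frobenius estimates, it converges uniformly for bounded $t$ and small $\epsilon$. Hence there is a real number $q$ such that
\begin{equation}\label{size}
|\gamma\phi|+|\delta(\gamma\phi)/\nu|\asymp|\nu|^q\qquad\mbox{at }\zeta=i/|\nu|.
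\end{equation}

By (\ref{near}) and (\ref{size}), the functions $c_\pm=\nu^{-q-1}W(f_\pm,\gamma\phi)$ are bounded and holomorphic in a right half-plane. Since
$$2a\nu^{-q}\gamma\phi=c_+f_--c_-f_+,$$
the sum $|c_+|+|c_-|$ is also bounded below. By (\ref{key}), $c_-(\nu_n)=\kappa\rho^nc_+(\nu_n)$. Lemma \ref{interp} gives $c_-=sc_+$ for a constant $s\neq0$.

So $f_--sf_+$ is proportional to $\gamma\phi$ for all $\nu$. As $\phi$ is even in $\nu$,
$$0=W(f_--sf_+,\,f_-^*-sf_+^*)=2\nu\,(s^2-s(b+b^*)-1).\qedhere$$
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Lemma \ref{end}, applied at both endpoints, gives (\ref{two}). Take $L$ from Lemma \ref{model}. For large $n$, $\psi_n$ is proportional to $L\psi_n^0$, where
$$\psi_n^0=f^0_--sf^0_+=(J_0-s)f_+^0,\qquad\nu=\nu_n.$$
The eigenvalues of $J_0$ are $s$ and $-1/s$. So $\psi_n^0$ is an eigenvector of $J_0$, with eigenvalue independent of $n$. In the same way, it is an eigenvector of $J_1$.

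In the strip $0<\im\zeta<\ell$ we have $\frac1n\log(|\psi_n^0|+|\delta\psi_n^0|)\to|\re\zeta|$. By the two symmetries, the same holds for every analytic continuation of $\psi_n^0$. The matrix $G$ by which $L$ acts on solutions has algebraic coefficients and is polynomial in $\lambda$. Its determinant is a nonzero polynomial in $\lambda$, independent of $\zeta$. Hence $u-h$ is constant on all of $\CC\setminus Z$.

Since $u$ is bounded above on bounded sets, $h$ is finite on $\CC$. So $A$ has no multiple zeros, and Section \ref{ssimple} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
The selfadjoint operator in $L^2(I,w)$ with eigenfunctions $y_n$ and eigenvalues $\lambda(n)$ is bounded below, and it extends $T$ on $C_c^\infty(I)$. So $A<0$. By the min-max principle, it has at least as many eigenvalues below $\lambda$ as the Dirichlet problem on any compact subinterval.

If $\deg A=2$, a subinterval of $\zeta$-length $\ell'$ gives $(\ell'/\pi+o(1))\sqrt\lambda$ eigenvalues. If $\deg A\le1$ and $I$ is unbounded, then $U=O(\zeta^2)$ at infinity, and a subinterval of $\zeta$-length $\epsilon\sqrt\lambda$ gives at least a constant times $\lambda$ eigenvalues. In both cases $X$ has positive lower density.

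Let $\deg A=2$, and keep the notation of the previous proof. In (\ref{sig}) we may replace $\alpha$ by $\pm\alpha+2k$, $k\in\ZZ$. So we can assume that $\re\alpha>0$, and that the eigenvalue of $J_0$ on $\psi_n^0$ is the one of the exponent $1/2+\alpha$. We choose $\beta$ in the same way. For large $n$, neither $J_0$ nor $J_1$ is scalar, since $f_+^0$ and $f_-^0$ are independent.

Then $\psi_n^0/\gamma_0$ solves the Jacobi equation in $R=\cosh(\zeta d)$ and is regular at $R=\pm1$. It is therefore a multiple of $P_j^{\alpha,\beta}(R)$, where $\nu_n=d\,(j+(\alpha+\beta+1)/2)$.

Letting $\ell'\to\ell$, we see that these $j$ have density one. So, for infinitely many $j$, the quotient
$$L\bigl(\gamma_0P^{\alpha,\beta}_{j+1}(R)\bigr)\big/L\bigl(\gamma_0P^{\alpha,\beta}_j(R)\bigr)$$
is a rational function of $x$. For each branch of $R$, at a generic point with $R\notin[-1,1]$, it tends to the value of $R\pm\sqrt{R^2-1}$ of modulus larger than one. Hence $R$ is single valued, and it is a polynomial because $|R|\le\cosh(hd)$. Finally, $\mathcal L=\gamma^{-1}L\gamma_0$ takes infinitely many independent polynomials to polynomials, so its coefficients are rational.
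\end{proof}

\section{Examples and recurrence relations}\label{sex}

\subsection{A complete system with infinitely many gaps}
We combine a substitution with a confluent Darboux transform, of the kind used in \cite{GGM2} for the Legendre polynomials. Fix an integer $d\ge3$ and $t>-1$, $t\ne0$. Put
$$\tau=1+tx,\quad A=\frac{1-x^d}{x^{d-2}},\quad q_j=P_j^{0,1/d-1}(2x^d-1),\quad Q_j=\int_0^xq_j.$$
The $q_j$ are an orthogonal basis of $L^2(0,1)$, and the Jacobi equation reads $Aq_j'=\lambda_jQ_j$, with $\lambda_j=-dj(dj+1)$. Define
$$Y_j=\tau q_j-tQ_j.$$
Then $Y_0=1$, and $\deg Y_j=dj+1$ for $j\ge1$. Since $Y_j'=\tau q_j'$, we have
$$\tau^2\bigl(A\tau^{-2}Y_j'\bigr)'=\lambda_j\tau^2(Q_j/\tau)'=\lambda_jY_j.$$
Moreover $Y_iY_j/\tau^2=q_iq_j-(tQ_iQ_j/\tau)'$, and $Q_j(1)=0$ for $j\ge1$. So (\ref{bc}) holds, and the $Y_j$ are orthogonal on $(0,1)$ for the weight $\tau^{-2}$. They are complete, because $q_j\mapsto Y_j/\tau$ is the identity plus a Volterra operator.

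Since $A$ is not a polynomial, the operator is not Darboux equivalent to a classical one. Nor do the $Y_j$ come from another polynomial system by a nonlinear polynomial substitution, because the degrees $d+1$ and $2d+1$ are coprime.

The families in \cite{Du} satisfy recurrence relations $\Upsilon y_n=\sum_{|i|\le r}a_{n,i}y_{n+i}$ for large $n$, where $\Upsilon$ is a nonconstant polynomial. For $d=3$ the $Y_j$ satisfy no such relation. Indeed, the derivation $D=(x^2\tau)^{-1}\partial$ takes their span into $K=\CC(x^3)$. For large $j$, a recurrence would put $\Upsilon Y_j$ and $\Upsilon^2Y_j$ in that span. The identity
$$D(\Upsilon^2Y_j)-2\Upsilon D(\Upsilon Y_j)+\Upsilon^2DY_j=0$$
then shows that $\Upsilon$ has degree at most two over $K$, and so $\Upsilon\in K$. It follows that $Y_jD\Upsilon\in K$, and hence $Y_j/\tau\in K$. Since $q_j$ and $Q_j/x$ are in $K$, we get $x/\tau\in K$, which is false.

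\subsection{A leading coefficient with a double zero}
The operator
$$T=\frac{1-x}{1-4x}\,(x\partial)^2$$
belongs to Natanzon's class \cite{Na}. The hypergeometric equation shows that the polynomial $x^n\,{}_2F_1(-n,3n;2n+1;x)$, of degree $2n$, is an eigenfunction with eigenvalue $n^2$. So $X$ has density $1/2$.

Here $A$ has degree two and a double zero. But if $T_0$ is a Jacobi operator, the leading coefficient of $R^*T_0$ is a multiple of $(R^2-1)/R'^2$, which has only simple zeros. Hence part 2 of Theorem \ref{main} fails when neither of its two alternative hypotheses is assumed.

\noindent\textit{Mathematics Subject Classification: 42C05, 33C45, 34L40, 12H25}

\noindent\textit{Key words and phrases}: Exceptional polynomials. Bochner's theorem. Darboux transforms. $p$-curvature. Scattering.

\end{document}
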